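\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\SN}{\mathbb S^N}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\He}{He}

\title{Excursion probability of Gaussian fields on the sphere:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian field on the unit sphere $\SN$. We give short proofs of the two approximations to $\P\{\sup X\ge u\}$ obtained by Cheng and Xiao (\emph{Bernoulli} \textbf{22} (2016) 1113--1130). (i) For locally isotropic fields, we compare the Laplace transform of the supremum with its counterpart for fractional Brownian motion, and recover the tail by monotonicity. This proves the Pickands-type formula from first principles, with no local limit theorem and no double sum over shrinking blocks. (ii) For smooth isotropic fields, we derive the expansion with super-exponentially small error directly from the Kac--Rice formula. Both formulas can fail if distinct points are perfectly correlated, and we determine exactly when they do.
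\end{abstract}

\section{Introduction}

The exact tail of the supremum of a stationary Gaussian process was found by Pickands \cite{Pic}. Versions for fields are due, among others, to Piterbarg \cite{Pit}, Mikhaleva and Piterbarg \cite{MP} and Chan and Lai \cite{CL}. For smooth fields, Taylor, Takemura and Adler \cite{TTA} showed that the expected Euler characteristic of the excursion set gives a much finer approximation. Cheng and Xiao \cite{CX} brought both theories to the sphere, and Cheng \cite{Che} continued this work on manifolds. The two main results of \cite{CX} are deduced from deep general theorems: Theorem 2.4 from \cite{CL}, and Theorem 3.7 from Theorems 12.4.1 and 14.3.3 of Adler and Taylor \cite{AT}. In this paper we prove both results without those theorems.

Our main contribution concerns the non-smooth case. The standard proof is the double sum method; see Piterbarg \cite{Pit}, or Michna \cite{Mic} for a compact account in one dimension. It cuts the parameter set into blocks of size $u^{-2/\alpha}$, proves a limit theorem for the conditioned field on one block, and estimates joint excursions over all pairs of blocks. Other routes are the sojourn method of Berman \cite{Ber}, the discretization of Albin and Choi \cite{AC}, and the change of measure of Siegmund, Yakir and Zhang \cite{SYZ}. These also require a limit of the field near a high point, together with estimates that justify passing to it.

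We work instead with $\E\exp(\lambda\sup X-\lambda^2/2)$. This quantity increases with the increments of the field. On a small \emph{fixed} cap it therefore lies, for every $\lambda$, between two values of the set function that defines Pickands' constant. That constant is an infimum over all compact sets, so the lower bound, usually the hard half, is immediate. A Tauberian step then gives the tail (Theorem \ref{thm:P}). The existence and positivity of Pickands' constant are proved along the way. We quote only Kolmogorov's continuity criterion and Fernique's integrability theorem.

Several ingredients are known separately, and we include their proofs. The functional we use is the Wills functional (Vitale \cite{Vit}), whose link with Pickands-type constants is noted by D\c{e}bicki and Tabi\'s \cite{DT}. Lemma \ref{lem:comp} is Theorem 4.1 of Mourtada \cite{Mou}. Translation invariance and subadditivity were used to study Pickands' constant by Dieker and Yakir \cite{DY} and Dieker and Mikosch \cite{DM}. The monotonicity behind Lemma \ref{lem:taub} goes back to Ylvisaker \cite{Ylv}; see also Chernozhukov, Chetverikov and Kato \cite{CCK}. We know of no earlier proof of Pickands' theorem that combines them.

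In the smooth case (Theorem \ref{thm:E}) we claim no new method. We count global maxima as Taylor, Takemura and Adler \cite{TTA} and Aza\"is and Wschebor \cite{AW08} do. On the sphere this reduces to one determinant and one tail bound. Morse theory and curvature computations are not needed, nor is the non-degeneracy of the Hessian assumed in \cite{CX}.

The statements in \cite{CX} need one correction: they omit the usual hypothesis that distinct points have correlation less than one, and both can fail without it. Corollary \ref{cor} and Remark \ref{rem:nec} deal with this point, so that each formula is proved here in every case in which it is true.

Our notation is as follows. The spherical distance is $d(x,y)=\arccos\langle x,y\rangle$, spherical measure is $\Area$, and Lebesgue measure on $\R^N$ is $|\cdot|$. We write $\phi$ for the standard normal density, $\bar\Phi(u)=\int_u^\infty\phi$, and $\Psi(u)=\phi(u)/u$, so that $\Psi(u)\sim\bar\Phi(u)$ as $u\to\infty$. The letter $K$ denotes finite positive constants. Fernique's theorem \cite{Fer} says that a centered Gaussian element $Y$ of a separable Banach space satisfies $\E e^{\varepsilon\|Y\|^2}<\infty$ for some $\varepsilon>0$.

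\section{Non-smooth Gaussian fields on the sphere}

\subsection{Locally isotropic fields}

Throughout this section, $X$ is a centered Gaussian field on $\SN$ whose covariance satisfies, for some $c>0$ and $\alpha\in(0,2]$,
\begin{equation}\label{eq:loc}
C(x,y)=1-c\,d^\alpha(x,y)(1+o(1))\qquad\text{as } d(x,y)\to0 .
\end{equation}
In particular $X$ has unit variance. By Kolmogorov's criterion it has a continuous version, which we use.

For a continuous centered Gaussian field $Y$ on a compact metric space $A$, put
\[
W(Y,A)=\E\sup_{s\in A}\exp\bigl(Y(s)-\tfrac12\Var Y(s)\bigr),
\]
with $W(Y,\varnothing)=0$. This is finite by Fernique's theorem, and it is increasing and subadditive in $A$. For lower bounds we use
\begin{equation}\label{eq:bonf}
\max_i w_i\ge\sum_i w_i-\sum_{i<j}\sqrt{w_iw_j}\qquad(w_1,\dots,w_m\ge0),
\end{equation}
which holds because $w_j\le\sqrt{w_jw_k}$ when $w_k$ is the largest term.

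\begin{lemma}[Mourtada \cite{Mou}]\label{lem:comp}
Let $Y,\tilde Y$ be two such fields on $A$. If $\E(Y(s)-Y(t))^2\le\E(\tilde Y(s)-\tilde Y(t))^2$ for all $s,t\in A$, then $W(Y,A)\le W(\tilde Y,A)$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $A=\{1,\dots,n\}$. We may also take $Y,\tilde Y$ independent. For $q\ge1$ let $F(z)=(\sum_i e^{qz_i})^{1/q}$. Its partial derivatives grow at most exponentially and satisfy
\[
\sum_jF_{ij}=F_i,\qquad F_{ij}=(1-q)F_iF_j/F\le0\quad(i\ne j).
\]
Let $Y^\tau=\sqrt{1-\tau}\,Y+\sqrt\tau\,\tilde Y$, $U^\tau_i=Y^\tau_i-\frac12\Var Y^\tau_i$ and $\Delta=\Cov\tilde Y-\Cov Y$. For $0<\tau<1$, Gaussian integration by parts gives
\begin{align*}
\frac{d}{d\tau}\E F(U^\tau)
&=\frac12\sum_{i,j}\Delta_{ij}\E F_{ij}(U^\tau)-\frac12\sum_i\Delta_{ii}\E F_i(U^\tau)\\
&=-\frac14\sum_{i\ne j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\,\E F_{ij}(U^\tau)\ge0 .
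\end{align*}
Hence $\E F(U^0)\le\E F(U^1)$. Let $q\to\infty$, using $\max_i e^{z_i}\le F(z)\le n^{1/q}\max_i e^{z_i}$.
\end{proof}

Let $B$ be fractional Brownian motion on $\R^N$, normalized by $B(0)=0$ and $\E(B(s)-B(t))^2=2\|s-t\|^\alpha$. Put $Z(s)=B(s)-\|s\|^\alpha$ and $h(A)=W(B,A)=\E\sup_Ae^Z$. Pickands' constant is
\begin{equation}\label{eq:H}
H_\alpha=\lim_{r\to\infty}r^{-N}\int_0^\infty e^v\,\P\Bigl\{\sup_{[0,r]^N}Z\ge v\Bigr\}\,dv
=\lim_{r\to\infty}r^{-N}\bigl(h([0,r]^N)-1\bigr).
\end{equation}
The next lemma shows that the cube can be replaced by any compact set.

\begin{lemma}\label{lem:H}
The limit \eqref{eq:H} exists in $(0,\infty)$. For every compact $A\subset\R^N$, we have $r^{-N}h(rA)\to H_\alpha|A|$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $H=\inf h(D)/|D|$, the infimum being over compact sets $D$ with $|D|>0$. By definition, $h(rA)\ge Hr^N|A|$.

For the converse, fix such a $D$. A point $s\in rA$ belongs to $t+D$ whenever $t\in s-D$, so
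\[
|D|\sup_{rA}e^Z\le\int_{rA-D}\sup_{t+D}e^Z\,dt .
\]
Lemma \ref{lem:comp}, applied in both directions to $B$ and $B(t+\cdot)$, gives $h(t+D)=h(D)$. Taking expectations, we get
\[
r^{-N}h(rA)\le|A-r^{-1}D|\,h(D)/|D| .
\]
Since $A$ is compact, $\limsup_r|A-r^{-1}D|\le|A|$. Taking the infimum over $D$ proves $r^{-N}h(rA)\to H|A|$. The case $A=[0,1]^N$ shows that $H_\alpha$ exists and equals $H<\infty$.

For positivity, note that $\E e^{Z(s)}=1$ and $\E e^{(Z(s)+Z(t))/2}=e^{-\|s-t\|^\alpha/4}$. Applying \eqref{eq:bonf} on the grid $\{a,2a,\dots,na\}^N$ gives
\[
h([0,na]^N)\ge n^N\Bigl(1-\sum_{k\in\mathbb Z^N\setminus\{0\}}e^{-\|ak\|^\alpha/4}\Bigr).
\]
For a large fixed $a$ the bracket exceeds $1/2$, so $H_\alpha\ge a^{-N}/2$.
\end{proof}

In general, the asymptotics of a Laplace transform do not determine those of a tail. For a Gaussian supremum with constant variance, they do.

\begin{lemma}\label{lem:taub}
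Let $M$ be the supremum of a continuous, centered, unit-variance Gaussian field on a compact metric space, and let $L(\lambda)=\E e^{\lambda M-\lambda^2/2}$. Suppose that $\lambda^{-p}L(\lambda)\to\ell\in[0,\infty)$ as $\lambda\to\infty$, where $p>0$. Then
\[
\frac{\P\{M\ge u\}}{u^p\Psi(u)}\to\ell\qquad\text{as }u\to\infty .
\]
\end{lemma}

\begin{proof}
We first show that $R(u)=\P\{M>u\}/\bar\Phi(u)$ is nondecreasing on $\R$. By passing to the limit along finite subsets, it suffices to treat $M=\max(Y_1,\dots,Y_n)$. Discard repeated variables, so that ties have probability zero, and put $r_{ij}=\E Y_iY_j$. The vector $(Y_j-r_{ij}Y_i)_j$ is independent of $Y_i$. Splitting according to the index of the maximum therefore gives
\[
\P\{M>u\}=\int_u^\infty G(v)\phi(v)\,dv,\qquad
G(v)=\sum_i\P\{Y_j-r_{ij}Y_i\le(1-r_{ij})v\text{ for all }j\}.
\]
Since $r_{ij}\le1$, the function $G$ is nondecreasing. Hence so is $R(u)$, its average over $(u,\infty)$ with weight $\phi$. It also follows that $\P\{M\ge u\}=\lim_{v\uparrow u}R(v)\bar\Phi(v)\le\P\{M>u\}$. So we have to prove that $u^{-p}R(u)\to\ell$.

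Let $\xi$ be standard normal and let $\eta$ be an independent standard exponential variable. The density of $\lambda+\xi-\eta/\lambda$ at $v$ is
$\int_v^\infty\phi(y-\lambda)\lambda e^{-\lambda(y-v)}dy=\lambda e^{\lambda v-\lambda^2/2}\bar\Phi(v)$. Thus
\[
L(\lambda)=\int_\R\lambda e^{\lambda v-\lambda^2/2}\,\P\{M>v\}\,dv=\E R(\lambda+\xi-\eta/\lambda).
\]
With $\lambda=u+\sqrt u$, monotonicity gives
\[
L(\lambda)\ge R(u)\,\P\{\xi-\eta/\lambda\ge-\sqrt u\}=R(u)(1-o(1)).
\]
Hence $\limsup u^{-p}R(u)\le\ell$, and in particular $R(v)\le Kv^p$ for $v\ge1$. With $\lambda=u-\sqrt u$, it then gives
\[
L(\lambda)\le\E R(\lambda+\xi)\le R(u)+K\,\E\bigl[(u+\xi)^p;\ \xi>\sqrt u\bigr]=R(u)+o(1).
\]
Hence $\liminf u^{-p}R(u)\ge\ell$.
\end{proof}

We come to the main theorem. Its assumption on the closure $\bar T$ is met by every Jordan measurable set, as in \cite{CX}, and also by every closed set.

\begin{theorem}\label{thm:P}
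Let $X$ satisfy \eqref{eq:loc}, and let $T\subset\SN$ be such that $\Area(\bar T\setminus T)=0$. Assume that
\begin{equation}\label{eq:inj}
C(x,y)<1\qquad\text{for all distinct }x,y\in T .
\end{equation}
Then
\begin{equation}\label{eq:P}
\lim_{u\to\infty}\frac{\P\{\sup_{x\in T}X(x)\ge u\}}{u^{2N/\alpha}\Psi(u)}=c^{N/\alpha}H_\alpha\Area(T).
\end{equation}
\end{theorem}

\begin{proof}
Put $p=2N/\alpha$, $\kappa=c^{N/\alpha}H_\alpha$ and $L_\lambda(A)=W(\lambda X,A)=\E\sup_Ae^{\lambda X-\lambda^2/2}$. By Lemma \ref{lem:taub}, it is enough to show that $\lambda^{-p}L_\lambda(\bar T)\to\kappa\Area(T)$. Fix $\theta>1$.

\emph{Small sets.} Let $U$ be a closed cap, and let $\psi:U\to\R^N$ be the orthogonal projection onto the tangent space at its center. As the radius tends to zero, $\psi$ distorts distances and areas by factors tending to one. By \eqref{eq:loc}, we can fix the radius so that $\psi$ is injective and, for all $x,y\in U$ and compact $A\subset U$,
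\begin{gather}
c\,\theta^{-\alpha}\|\psi x-\psi y\|^\alpha\le1-C(x,y)\le c\,\theta^\alpha\|\psi x-\psi y\|^\alpha,\label{eq:cap}\\
\theta^{-1}\Area(A)\le|\psi A|\le\Area(A).\notag
\end{gather}
Let $r=(c\lambda^2)^{1/\alpha}$. By \eqref{eq:cap}, the mean square increments of $\lambda X$ on $U$ lie between those of $B(\theta^{-1}r\psi(\cdot))$ and $B(\theta r\psi(\cdot))$. Lemma \ref{lem:comp} gives
\[
h(\theta^{-1}r\,\psi A)\le L_\lambda(A)\le h(\theta r\,\psi A).
\]
Since $r^N=c^{N/\alpha}\lambda^p$, Lemma \ref{lem:H} yields
\begin{equation}\label{eq:small}
\theta^{-N-1}\kappa\Area(A)\le\liminf_{\lambda\to\infty}\frac{L_\lambda(A)}{\lambda^p}
\le\limsup_{\lambda\to\infty}\frac{L_\lambda(A)}{\lambda^p}\le\theta^N\kappa\Area(A).
\end{equation}

\emph{Upper bound.} Cover $\SN$ by such caps $U_1,\dots,U_m$, and put
$T_i=(\bar T\cap U_i)\setminus\bigcup_{j<i}\operatorname{int}U_j$.
These compact sets cover $\bar T$ and overlap only on boundaries of caps, so their areas add up to $\Area(T)$. Subadditivity and \eqref{eq:small} give $\limsup\lambda^{-p}L_\lambda(\bar T)\le\theta^N\kappa\Area(T)$.

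\emph{Lower bound.} By inner regularity, choose disjoint compact sets $A_i\subset T\cap T_i$ of total area at least $\theta^{-1}\Area(T)$. Put $w_i=\sup_{A_i}e^{\lambda X-\lambda^2/2}$. For $i\ne j$, consider $Y(x,y)=(X(x)+X(y))/2$ on $A_i\times A_j$. By \eqref{eq:inj} and compactness, $\Var Y\le1-2\delta$ for some $\delta>0$. The mean square increments of $Y$ are at most those of $X(x)+\tilde X(y)$, where $\tilde X$ is an independent copy of $X$. By Lemma \ref{lem:comp} and \eqref{eq:small},
\[
\E\sqrt{w_iw_j}\le e^{-\delta\lambda^2}W(\lambda Y,A_i\times A_j)\le e^{-\delta\lambda^2}L_\lambda(A_i)L_\lambda(A_j)\to0 .
\]
Now \eqref{eq:bonf} gives $L_\lambda(\bar T)\ge\sum_iL_\lambda(A_i)-o(1)$, so $\liminf\lambda^{-p}L_\lambda(\bar T)\ge\theta^{-N-2}\kappa\Area(T)$. Letting $\theta\downarrow1$ completes the proof.
\end{proof}

\subsection{Fields with repeated values}

Condition \eqref{eq:inj} cannot simply be dropped. With independent standard normal $\xi_{ij}$, let
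\begin{equation}\label{eq:ex}
X(x)=\sum_{i,j=1}^{N+1}\xi_{ij}x_ix_j,\qquad C(x,y)=\langle x,y\rangle^2 .
\end{equation}
Then \eqref{eq:loc} holds with $c=1$ and $\alpha=2$. The field is even, so it has the same supremum over the sphere as over a closed hemisphere, and \eqref{eq:P} cannot hold for both sets.

In general, call $x$ and $y$ \emph{equivalent} if $C(x,y)=1$, that is, if $X(x)=X(y)$ almost surely. Under \eqref{eq:loc} alone, the correct formula counts each class once.

\begin{corollary}\label{cor}
Let $X$ satisfy \eqref{eq:loc} and let $T\subset\SN$. There is a Borel set $S\subset\bar T$, containing exactly one point from each equivalence class in $\bar T$, such that the limit in \eqref{eq:P} equals $c^{N/\alpha}H_\alpha\Area(S)$. In particular, for Jordan measurable $T$, formula \eqref{eq:P} holds if and only if $\Area(S)=\Area(T)$.
\end{corollary}

\begin{proof}
Take the compact cover $T_1,\dots,T_m$ of $\bar T$ from the preceding proof, with $\theta=2$. By \eqref{eq:cap}, each $T_i$ satisfies \eqref{eq:inj}. Let $E_i$ be the set of points of $T_i$ equivalent to a point of $T_1\cup\dots\cup T_{i-1}$. It is compact because $C$ is continuous. The disjoint union $S=\bigcup_i(T_i\setminus E_i)$ contains exactly one point of each class.

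Write $P_u(A)=\P\{\sup_AX\ge u\}$. Almost surely, $\sup_{E_i}X$ is at most the supremum over $T_i$ and at most the supremum over $T_1\cup\dots\cup T_{i-1}$; it suffices to check this on a countable dense subset of $E_i$. Inclusion--exclusion and induction on $i$ give, for every compact $A\subset S$,
\[
P_u(A)\le P_u(T)\le\sum_i\bigl(P_u(T_i)-P_u(E_i)\bigr).
\]
Apply Theorem \ref{thm:P} to $A$, $T_i$ and $E_i$, and let $\Area(A)\uparrow\Area(S)$.
\end{proof}

\section{Smooth isotropic Gaussian fields on the sphere}

\subsection{Preliminaries}

Now let $X$ be centered and isotropic with unit variance, so that $C(x,y)=f(\langle x,y\rangle)$ and $f(1)=1$. Let $P_n$ be the Gegenbauer polynomials of index $(N-1)/2$, or the Chebyshev polynomials if $N=1$. The smoothness assumption of \cite{CX} is the following.
\begin{itemize}
\item[(A1)] $f=\sum_na_nP_n$ with $a_n\ge0$, where $\sum n^{N+8}a_n<\infty$ if $N\ge2$ and $\sum n^{10}a_n<\infty$ if $N=1$.
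\end{itemize}
We have $\max_{[-1,1]}|P_n|=P_n(1)$, which equals $\binom{n+N-2}{n}$ if $N\ge2$ and $1$ if $N=1$ (Szeg\H{o} \cite{Sze}). Markov's inequality for polynomials gives $|P_n^{(k)}|\le n^{2k}P_n(1)$ on $[-1,1]$, so (A1) implies $f\in C^5[-1,1]$. In any chart, the second mean square derivatives of $X$ then have $C^1$ covariances. By Kolmogorov's criterion, $X$ has a version with $C^2$ paths. Put
\[
C'=f'(1)=\begin{cases}(N-1)\sum_{n\ge1}\binom{n+N-1}{N}a_n,&N\ge2,\\[2pt]
\sum_{n\ge1}n^2a_n,&N=1.\end{cases}
\]
This is positive unless $f\equiv1$, a case we exclude.

We use the Kac--Rice formula in the following form. If a Gaussian field $X$ on $\SN$ has $C^2$ paths, and $\nabla X(x)$ has a density $p_x$ for every $x$, then for every bounded Borel function $g\ge0$ on $\SN\times C(\SN)$,
\begin{equation}\label{eq:KR}
\E\sum_{x:\,\nabla X(x)=0}g(x,X)=\int_{\SN}\E\bigl[|\det\nabla^2X(x)|\,g(x,X)\bigm|\nabla X(x)=0\bigr]\,p_x(0)\,dx .
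\end{equation}
For continuous $g$, this is Theorem 6.4 of Aza\"is and Wschebor \cite{AW}, read in charts. Its requirement that there be almost surely no degenerate critical point holds automatically, by the Bulinskaya-type lemma of Armentano, Aza\"is and Le\'on \cite[Section 2]{AAL}. Both sides of \eqref{eq:KR} integrate $g$ against a finite measure, so the identity extends to Borel $g$.

Let $\omega_j$ be the area of $\mathbb S^j$, and define the Hermite polynomials by $e^{vt-t^2/2}=\sum_j\He_j(v)t^j/j!$. For $0\le j\le N$, put
\[
\rho_j(u)=(2\pi)^{-j/2}\int_u^\infty\He_j(v)\phi(v)\,dv,\qquad
\mathcal L_j(\SN)=\begin{cases}2\binom Nj\,\omega_N/\omega_{N-j},&N-j\text{ even},\\0,&N-j\text{ odd}.\end{cases}
\]
Thus $\rho_0=\bar\Phi$, and $\rho_j(u)=(2\pi)^{-(j+1)/2}\He_{j-1}(u)e^{-u^2/2}$ for $j\ge1$.

\subsection{Excursion probability}

The main term of the approximation comes from one expected determinant.

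\begin{lemma}\label{lem:det}
Fix $x\in\SN$ and put $J=\nabla^2X(x)/C'+X(x)I$. Then $X(x)$, $\nabla X(x)$ and $J$ are independent, $\nabla X(x)$ has covariance $C'I$, and
\begin{equation}\label{eq:det}
\omega_N\Bigl(\frac{C'}{2\pi}\Bigr)^{N/2}\int_u^\infty\E\det(vI-J)\,\phi(v)\,dv=\sum_{j=0}^N(C')^{j/2}\mathcal L_j(\SN)\rho_j(u).
\end{equation}
\end{lemma}

\begin{proof}
Take $x=(1,0,\dots,0)$ and the chart $s\mapsto(\sqrt{1-\|s\|^2},s)$. In this chart the gradient and Hessian at $x$ are given by the partial derivatives at $0$. With $C''=f''(1)$, the covariance is, up to terms of order six,
\[
1-\frac{C'}2\|s-t\|^2-\frac{C'}8\bigl(\|s\|^2-\|t\|^2\bigr)^2+\frac{C''}8\|s-t\|^4 .
\]
Differentiating at $s=t=0$ shows that the gradient is uncorrelated with $X$ and with the Hessian, and that $\E X_iX_j=-\E XX_{ij}=C'\delta_{ij}$. This proves the first two claims. It also gives, with $b=1/C'-1$,
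\[
\E J_{ij}J_{kl}=b\,\delta_{ij}\delta_{kl}+\frac{C''}{(C')^2}\bigl(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}\bigr).
\]

Principal minors of $J$ of odd order have mean zero. Expand one of order $2k$ as a sum over permutations $\sigma$, and apply Wick's formula. In a factor $\E J_{i\sigma(i)}J_{j\sigma(j)}$, the part containing $C''$ is unchanged when $\sigma(i)$ and $\sigma(j)$ are exchanged, while the sign of $\sigma$ flips. So all terms containing $C''$ cancel. Only $\sigma=\mathrm{id}$ contributes to the rest, and the minor has mean $(2k-1)!!\,b^k$. Therefore
\[
\E\det(vI-J)=\sum_k\binom N{2k}(2k-1)!!\,b^kv^{N-2k}
=\sum_k\binom N{2k}(2k-1)!!\,(C')^{-k}\He_{N-2k}(v),
\]
where the second equality compares the coefficients of $t^N/N!$ in $e^{vt}e^{bt^2/2}=e^{vt-t^2/2}e^{t^2/(2C')}$. Substituting $(2k-1)!!=2(2\pi)^k/\omega_{2k}$ and integrating gives \eqref{eq:det}.
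\end{proof}

\begin{theorem}\label{thm:E}
Let $X$ be a centered, unit-variance, isotropic Gaussian field on $\SN$ satisfying \textup{(A1)}, with $C(x,y)<1$ for $x\ne y$. Then there is $\alpha_0>0$ such that, as $u\to\infty$,
\begin{equation}\label{eq:E}
\P\Bigl\{\sup_{x\in\SN}X(x)\ge u\Bigr\}=\sum_{j=0}^N(C')^{j/2}\mathcal L_j(\SN)\rho_j(u)+o\bigl(e^{-\alpha_0u^2-u^2/2}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $g_+(x,X)$ be the indicator of $X(x)\ge u$. Let $g_-(x,X)$ be the indicator that, in addition, $X(y)<X(x)$ for all $y\ne x$. Their sums $n_\pm$ over the critical points satisfy
\[
n_-\le\mathbf 1\{\sup X\ge u\}\le n_+ .
\]
It suffices to show that both $\E n_+$ and $\E n_-$ have the expansion \eqref{eq:E}.

Fix $x$, and let $V(y)=X(y)-\E[X(y)\mid X(x),\nabla X(x)]$. This is a centered Gaussian field with $C^2$ paths. It satisfies $V(x)=0$, $\nabla V(x)=0$ and, by Lemma \ref{lem:det}, $\nabla^2V(x)=C'J$. Given $X(x)=v$ and $\nabla X(x)=0$, the field $X$ has the law of $vC(x,\cdot)+V$, whose Hessian at $x$ is $-C'(vI-J)$. By \eqref{eq:KR} and isotropy,
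\begin{equation}\label{eq:n}
\E n_\pm=\omega_N\Bigl(\frac{C'}{2\pi}\Bigr)^{N/2}\int_u^\infty\E\bigl[|\det(vI-J)|\,g_\pm(x,vC(x,\cdot)+V)\bigr]\phi(v)\,dv .
\end{equation}

Define
\[
\Theta=\sup_{y\ne x}\frac{|V(y)|}{1-C(x,y)} .
\]
The denominator is positive and is asymptotic to $C'd^2(x,y)/2$ as $y\to x$, so it is at least $d^2(x,y)/K$. Taylor's formula then gives $\Theta\le K\|V\|_{C^2}$. By Fernique's theorem, $\E e^{3\alpha_0\Theta^2}<\infty$ for some $\alpha_0>0$. Letting $y\to x$ along each direction shows that the operator norm of $J$ is at most $\Theta$.

Let $v\ge u>0$. If $\Theta<v$, then $\det(vI-J)>0$, and $vC(x,y)+V(y)<v$ for all $y\ne x$, so $g_\pm=1$. If $\Theta\ge v$, then $|\det(vI-J)|\le(2\Theta)^N$. Hence the expectation under the integral in \eqref{eq:n} differs from $\E\det(vI-J)$ by at most
\[
2\,\E\bigl[(2\Theta)^N;\ \Theta\ge u\bigr]\le Ke^{-2\alpha_0u^2}.
\]
So $\E n_\pm$ differs from \eqref{eq:det} by at most $Ke^{-2\alpha_0u^2}\bar\Phi(u)$, which proves \eqref{eq:E}.
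\end{proof}

\begin{remark}\label{rem:nec}
In place of the condition $C(x,y)<1$, Theorem 3.7 of \cite{CX} assumes that $(X,\nabla X,\nabla^2X)$ is non-degenerate at each point. This does not imply the condition. Indeed, in the chart $s\mapsto(1,s)/\sqrt{1+\|s\|^2}$, the even field \eqref{eq:ex} is $q(s)/(1+\|s\|^2)$, where $q$ is a quadratic polynomial with independent non-degenerate coefficients. That field therefore meets the assumptions of \cite{CX}.

The condition is in fact necessary for \eqref{eq:E}. Suppose that $f(t_0)=1$ for some $t_0<1$, and let $U$ be an open cap of diameter less than $\arccos t_0$. Every point of $U$ is equivalent to a point outside $U$, so removing $U$ almost surely leaves the supremum unchanged. Apply Corollary \ref{cor} to $\SN\setminus U$, with $\alpha=2$, $c=C'/2$ and the classical value $H_2=\pi^{-N/2}$ \cite{Pit}. It gives
\[
\lim_{u\to\infty}\frac{\P\{\sup_{\SN}X\ge u\}}{u^N\Psi(u)}\le\Bigl(\frac{C'}{2\pi}\Bigr)^{N/2}\bigl(\omega_N-\Area(U)\bigr),
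\]
whereas \eqref{eq:E} would make this limit $(C'/2\pi)^{N/2}\omega_N$. Thus Theorem \ref{thm:E} covers every field admitted in \cite[Theorem 3.7]{CX} for which the expansion is true.
\end{remark}

\end{document}
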